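\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dA}{\mathbb A}
\newcommand{\dC}{\mathbb C}
\newcommand{\dF}{\mathbb F}
\newcommand{\dP}{\mathbb P}
\newcommand{\dQ}{\mathbb Q}
\newcommand{\dT}{\mathbb T}
\newcommand{\dZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\rH}{\mathrm H}
\newcommand{\tF}{\mathtt F}
\newcommand{\tV}{\mathtt V}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\Iw}{\mathrm{Iw}}
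\newcommand{\GU}{\mathrm{GU}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\ol}{\overline}
\newcommand{\subone}{\stackrel{1}{\subset}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title{Level lowering for GU(1,2) via inertia invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of H.~Fu's analogue of Mazur's principle for $\GU(1,2)$ at an inert prime. We show that a suitable localization of the inertia invariants in the $\dQ_\ell/\dZ_\ell$-cohomology of the Picard modular surface of Iwahori level is divisible. It therefore lifts to characteristic zero, where it yields the required unramified representation. The divisibility comes down to a $2\times2$ determinant on a ruled surface. Neither the weight spectral sequence nor the Jacquet--Langlands transfer is used.
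\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Serre's conjecture \cite{Ser87} predicts that a prime $p\ne\ell$ at which a modular mod $\ell$ Galois representation is unramified can be removed from the level. The first result of this kind is Mazur's principle.

\begin{theorem}[{\cite[Theorem 6.1]{Rib90}}]
Let $p\neq\ell$ be primes with $\ell\nmid 2(p-1)$, and let $N$ be prime to $p$. If an absolutely irreducible mod $\ell$ representation arises in weight $2$ and level $\Gamma_0(Np)$ and is unramified at $p$, then it arises in weight $2$ and level $\Gamma_0(N)$.
\end{theorem}

Versions over totally real fields are due to Jarvis \cite{Jar99}, Rajaei \cite{Raj01} and Fujiwara \cite{Fuj06}, and versions for Siegel threefolds to van Hoften \cite{vH21} and Wang \cite{Wan22}. Helm \cite{Hel06} and Boyer \cite{Boy19} considered unitary groups at split primes. The case of $\GU(1,2)$ at an inert prime is a theorem of Fu \cite{Fu22}, and the purpose of this article is to give a simpler proof of it.

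Let $F$ be an imaginary quadratic field, $G=\GU(1,2)$ the associated quasi-split similitude group over $\dQ$, and $p$ a prime inert in $F$. Let $K^p\subset G(\dA^{\infty,p})$ be open and compact, and let $\Iw_p\subset K_p\subset G(\dQ_p)$ be an Iwahori and a hyperspecial subgroup. Write $S$ and $X$ for the integral models of the Shimura varieties of levels $K^pK_p$ and $K^p\Iw_p$.

\begin{theorem}[Fu]\label{thm:main}
Let $\ell\ne p$ be a prime and $\pi$ a stable cuspidal automorphic representation of $G(\dA)$ that is cohomological for the trivial coefficient system. Denote by $\fm$ and $\ol\rho_{\pi,\ell}$ its mod $\ell$ Hecke ideal and Galois representation. Assume that
\begin{enumerate}
\item\label{h:level} $(\pi^{\infty,p})^{K^p}\ne0$;
\item\label{h:st} $\pi_p$ is an unramified twist of the Steinberg representation;
\item\label{h:van} $\rH^i(S_{F^\ac},\dF_\ell)_\fm=0$ for $i\ne2$;
\item\label{h:irr} $\ol\rho_{\pi,\ell}$ is absolutely irreducible;
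\item\label{h:unr} $\ol\rho_{\pi,\ell}$ is unramified at $p$;
\item\label{h:ell} $\ell\nmid(p-1)(p^3+1)$.
\end{enumerate}
Then some cuspidal automorphic representation $\tilde\pi$ of $G(\dA)$ satisfies $(\tilde\pi^\infty)^{K^pK_p}\ne0$ and $\ol\rho_{\tilde\pi,\ell}\cong\ol\rho_{\pi,\ell}$.
\end{theorem}

Following Helm, Fu argues by contradiction with the weight spectral sequence of $X$. He describes all seven closed strata of the special fiber as schemes, in terms of $S$ and of Shimura sets of a definite unitary group. He then removes the cohomology of six of them, using the Jacquet--Langlands transfer and the Tate--Thompson representation.

We construct $\tilde\pi$ directly. Put $q=p^2$ and let $I$ be the inertia group at $p$. If $\pi'$ is Steinberg at $p$, a suitably normalized Frobenius $\varphi$ has eigenvalues $1,q,q^2$ on $\rho_{\pi',\ell}$, and only $1$ occurs on the $I$-invariants. Because $\ol\rho_{\pi,\ell}$ is unramified, the eigenvalue $q$ does occur on
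\[
\rH^2(X_{F^\ac},\dQ_\ell/\dZ_\ell)^I_\fm .
\]
We prove that the corresponding generalized eigenspace is \emph{divisible} (Proposition \ref{prop:div}). Its Tate module then gives a representation $\tilde\pi$ that is congruent to $\pi$ and is not Steinberg at $p$.

Only two groups obstruct divisibility: $\rH^3$ of the special fiber and $\rH^1$ of its smooth locus. In each we have to exclude a single eigenvalue of $\varphi$. For this it suffices to know the special fiber up to homeomorphism, and nothing is needed about the Hecke action on the supersingular locus. So the tangent space computations, the blow-up, the definite unitary group, the weight spectral sequence and the mod $\ell$ cohomology of the boundary all drop out.

Several ingredients are borrowed. Divisibility is the analogue for a surface of the vanishing of the localized component group in Mazur's argument (see \cite{Rib90}, and \cite{Ham26} for a recent treatment). Using purity on a regular model in this context is in the spirit of \cite{Fuj06}. Lemmas \ref{lem:Y01} and \ref{lem:Y2} are topological versions of results of de Shalit--Goren \cite{dSG18} and Fu; we prove them from scratch with the lattice formalism of Vollaard \cite{Vol10}. The comparison of Frobenius with a central Hecke operator, and the eigenvalue comparison that ends the proof, also appear in \cite{Fu22}.

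No result of \cite{Fu22} is used. The results on Shimura varieties that we quote are Theorems \ref{thm:local}, \ref{thm:LS}, \ref{thm:dec} and \ref{thm:lgc}. They are inputs of \cite{Fu22} too, with two differences: for the boundary we need only Harder's result in characteristic zero, and we use local-global compatibility including the monodromy operator.

Section \ref{sec:models} recalls the integral models, Section \ref{sec:geometry} describes the special fiber, and Section \ref{sec:proof} proves Theorem \ref{thm:main}.

\subsection{Notation and conventions}
\begin{itemize}
\item $R\subset F^\ac$ is a strict henselization of $O_{F,(p)}$, with fraction field $F^\ur$ and residue field $k$. We put $q=p^2$ and $I=\Gal(F^\ac/F^\ur)$, and fix a geometric Frobenius element $\Frob\in\Gal(F^\ac/F)$ at this place.
\item $W$ is the Witt ring of $k$, with Frobenius $\sigma$. The symbol $\subone$ denotes an inclusion of $W$-lattices of colength one.
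\item We fix $\dQ_\ell^\ac\cong\dC$ and a sufficiently large finite extension $E/\dQ_\ell$, with integers $\cO$, uniformizer $\varpi$ and residue field $\kappa$.
\item $\dT$ is the spherical Hecke algebra over $\cO$ away from a fixed finite set of places, containing $p$, outside which $G$ and $K^p$ are unramified. From now on $\fm\subset\dT$ is the maximal ideal of $\pi$. Extending scalars and passing to a direct summand, hypothesis \eqref{h:van} gives $\rH^i(S_{F^\ac},\kappa)_\fm=0$ for $i\ne2$.
\item A proper morphism of $k$-varieties that is injective on $k$-points is a universal homeomorphism onto its image. Universal homeomorphisms induce isomorphisms on perfections and on \'etale cohomology.
\item We take $K^p$ neat, so that $S$ and $X$ are schemes. Remark \ref{rem:neat} removes this assumption.
\end{itemize}

\section{Shimura varieties and their integral models}\label{sec:models}

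\subsection{Moduli problems}
Abelian schemes are taken up to prime-to-$p$ isogeny. If $A$ is an abelian scheme with $O_F$-action over an $O_{F,(p)}$-scheme, then $\Lie A=(\Lie A)_0\oplus(\Lie A)_1$, where $O_F$ acts through the structure map and through its conjugate respectively. We say that $A$ has signature $(1,2)$ if the two summands have ranks $1$ and $2$.

The smooth $O_{F,(p)}$-scheme $S$ classifies triples $(A,\lambda,\eta)$, where $A$ has signature $(1,2)$, $\lambda$ is a $p$-principal polarization inducing conjugation on $O_F$, and $\eta$ is a $K^p$-level structure. The scheme $X$ of \cite[Chapter 6]{RZ96} classifies in addition a chain
\[
\cdots\to A_1\to A_0=A\to A_{-1}\to\cdots
\]
of $O_F$-linear isogenies of degree $p^2$ between abelian schemes of signature $(1,2)$, such that $A_i\to A_{i-3}$ has kernel $A_i[p]$ and $\lambda$ identifies $A_{-i}$ with the dual of $A_i$. It is denoted $S_0(p)$ in \cite{Fu22}. The forgetful map $f\colon X\to S$ is proper.

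For $i=0,1,2$ let $Y_i\subset X_k$ be the zero locus of the map of line bundles $(\Lie A_i)_0\to(\Lie A_{i-1})_0$. The local model of $X$ is the Iwahori local model for $\GL_3$ and the coweight $(1,0,0)$. Its charts are $t_0t_1t_2=p$, where $t_i$ represents this map. This gives the following.

\begin{theorem}[{\cite{RZ96,Gor01,Bel02}; for $p=2$ see \cite[Appendix A]{RSZ21}}]\label{thm:local}
The scheme $X_R$ is regular and flat of relative dimension $2$ over $R$. Its special fiber is the normal crossings divisor $Y_0+Y_1+Y_2$, and each $Y_i$ is smooth.
\end{theorem}

Thus the smooth locus of $X_k$ is $U=U_0\sqcup U_1\sqcup U_2$, where $U_i=Y_i\setminus\bigcup_{j\ne i}Y_j$.

\subsection{Nearby cycles}
The next theorem replaces proper base change.

\begin{theorem}[{Lan--Stroh \cite[Corollary 4.6]{LS18}}]\label{thm:LS}
For $Z=S$ or $X$, the natural map $R\Gamma(Z_{F^\ac},\kappa)\to R\Gamma(Z_k,R\Psi\kappa)$ is an isomorphism.
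\end{theorem}

It follows that
\begin{equation}\label{eq:bc}
\rH^*(S_k,\kappa)=\rH^*(S_{F^\ac},\kappa),\qquad \rH^*(X_R,\cO/\varpi^n)=\rH^*(X_k,\cO/\varpi^n).
\end{equation}
The first equality holds because $S$ is smooth. For the second, let $i$ and $j$ be the inclusions of the special and generic fibers of $X_R$. Applying $R\Gamma(I,-)$ to the theorem gives $R\Gamma(X_R,Rj_*\kappa)=R\Gamma(X_k,i^*Rj_*\kappa)$, that is, $R\Gamma(X_R,j_!\kappa)=0$. By d\'evissage the same vanishing holds for $\cO/\varpi^n$, which is the assertion.

\subsection{Hecke operators and Frobenius}
The algebra $\dT$ acts through finite \'etale correspondences that do not change the $p$-divisible groups. They are therefore compatible with $f$ and with all the strata considered below.

Let $z$ be the automorphism $\eta\mapsto p\eta$ of $S$ and of $X$. It is the action of a central element of $G(\dA^{\infty,p})$, and it has finite order. On cohomology we put
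\[
\varphi=\Frob\circ z^{-1}.
\]
This operator commutes with $\dT$, and a Tate twist $(-1)$ multiplies it by $q$. On the cohomology of the special fibers with constant coefficients, it is the pullback by the $k$-morphism
\[
\varphi\colon(A_\bullet,\lambda,\eta)\longmapsto(A_\bullet^{(q)},\lambda^{(q)},p^{-1}\eta^{(q)}).
\]
Some power of this morphism is a power of the Frobenius morphism, so it has only finitely many fixed points.

\section{The geometry of the special fiber}\label{sec:geometry}

\subsection{Lattice chains}
Fix $s=(A,\lambda,\eta)\in S(k)$, and let $\cD(A)$ be the covariant Dieudonn\'e module of $A$. The action of $O_F$ splits $\cD(A)[1/p]$ as $N_0\oplus N_1$. The summands have dimension $3$ and are exchanged by $\tF$ and $\tV$. They are isotropic for the alternating form defined by $\lambda$, which satisfies $\langle\tF u,v\rangle=\langle u,\tV v\rangle^\sigma$. For a lattice $L\subset N_0$ let $L^\vee\subset N_1$ be its dual, and put
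\[
L^*=\tV L^\vee=\{v\in N_0:\langle L,\tF v\rangle\subset pW\},\qquad \tau=\tV^{-1}\tF .
\]
Then $*$ is a bijection on lattices that reverses inclusions and preserves colengths. It satisfies $(pL)^*=p^{-1}L^*$ and $L^{**}=\tau^{-1}L$.

By a \emph{chain} we mean a family $(L_i)_{i\in\dZ}$ of lattices in $N_0$ with
\begin{equation}\label{eq:chain}
L_{i+1}\subone L_i,\qquad L_{i+3}=pL_i,\qquad L_{-i}^*\subone L_i .
\end{equation}
Given the first two conditions, the last inclusion needs to be checked only for $i=0,\pm1$, and its colength only for one $i$.

The last condition says exactly that the lattices $L_i\oplus L_{-i}^\vee$ are Dieudonn\'e modules of signature $(1,2)$. Indeed, it gives $\tV L_{-i}^\vee\subset L_i$ and $\tF L_i\subset L_{-i}^\vee$, and the other two inclusions required are dual to these for $-i$. By Dieudonn\'e theory a chain thus defines a point $[L_\bullet]\in X(k)$, with polarization and level structure transported from $A$. The chains with $L_0=\cD(A)_0$ correspond bijectively to the points above $s$.

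Since $(\Lie A_i)_0=L_i/L_{-i}^*$, the point $[L_\bullet]$ lies on $Y_i$ if and only if $L_i=L_{1-i}^*$. Explicitly,
\begin{equation}\label{eq:Y}
Y_0:\ L_0=L_1^*,\qquad Y_1:\ L_1=L_0^*,\qquad Y_2:\ L_{-1}^*=pL_{-1}.
\end{equation}

Finally, consider $p^{-1}$ times the relative Frobenius $A_i\to A_i^{(q)}$. This quasi-isogeny respects polarizations, carries $\eta$ to $p^{-1}\eta^{(q)}$, and identifies $\cD(A_i^{(q)})$ with $p\tV^{-2}\cD(A_i)=\tau\cD(A_i)$. Hence
\begin{equation}\label{eq:phi}
\varphi[L_\bullet]=[\tau L_\bullet].
\end{equation}

\subsection{The strata $Y_0$ and $Y_1$}
Let $\Sigma\subset S(k)$ be the set of points at which $L=\cD(A)_0$ satisfies $L^{**}=L$. By the computation just made these points are fixed by $\varphi$, so $\Sigma$ is finite. Put $Y_{01}=Y_0\cap Y_1$.

\begin{lemma}\label{lem:Y01}
For $i=0,1$ we have $Y_i\cap f^{-1}(\Sigma)=Y_{01}$ as sets, and $f\colon Y_i\setminus Y_{01}\to S_k\setminus\Sigma$ is a universal homeomorphism.
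\end{lemma}

\begin{proof}
Replacing $*$ by its inverse preserves \eqref{eq:chain} and exchanges the equations of $Y_0$ and $Y_1$, so we may take $i=1$. A point of $Y_1$ above $s$ has $L_0=L$ and $L_1=L^*$. It lies on $Y_0$ if and only if $L=L^{**}$, which is the first assertion.

By \eqref{eq:chain}, the conditions on the remaining lattice $L_{-1}$ are
\[
L\subone L_{-1}\subset p^{-1}L^*,\qquad L^{**}\subset L_{-1}.
\]
Both $L$ and $L^{**}$ contain $L^*$ with colength one. If they are distinct, $L_{-1}=L+L^{**}$ is therefore the unique solution. So the proper map $Y_1\setminus Y_{01}\to S_k\setminus\Sigma$ is bijective on $k$-points.
\end{proof}

\subsection{The stratum $Y_2$}
Consider the Fermat curve and the $\dP^1$-bundle over it given by
\[
C=\Bigl\{c\in\dP^2_k:\sum c_j^{p+1}=0\Bigr\},\qquad
Q=\Bigl\{(c,x)\in C\times\dP^2_k:\sum x_jc_j^p=0\Bigr\}.
\]
Write $c^{(q)}=(c_0^q:c_1^q:c_2^q)$. The bundle $Q$ has the two sections $D_0=\{x=c^{(q)}\}$ and $D_1=\{x=c\}$.

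\begin{lemma}\label{lem:Y2}
Every connected component $Y$ of $Y_2$ is proper and stable under $\varphi$. There is an isomorphism between the perfections of $Y$ and $Q$ that carries $Y\cap Y_i$ to $D_i$ for $i=0,1$, and carries $\varphi$ to $(c,x)\mapsto(c^{(q)},x^{(q)})$.

In particular, $\varphi$ preserves each irreducible component of $Y_0\cap Y_2$ and of $Y_1\cap Y_2$, and fixes each point of $Y_0\cap Y_1\cap Y_2$.
\end{lemma}

\begin{proof}
Choose a point of $Y$, and let $M$ be the lattice $L_{-1}$ of its chain. Then $M^*=pM$, and hence $\tau M=M$. Let $\cC$ be the set of all chains in $N_0$ with $L_{-1}=M$. They define points of $Y_2$.

We first identify $\cC$ with $Q(k)$. A member of $\cC$ is a flag $pM\subone L_1\subone L_0\subone M$ with $L_0^*\subset L_0$, the conditions \eqref{eq:chain} for $i=\pm1$ being automatic. Since $M^*=pM$, the form $\langle u,\tF v\rangle$ induces a nondegenerate $\sigma$-sesquilinear form on $M/pM$, and $*$ induces the right orthogonal complement on subspaces. By Lang's theorem the form is $\sum u_jv_j^p$ in some basis. For a line $c$ let $\Pi_c$ be the plane $\sum u_jc_j^p=0$. Then
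\[
\Pi_c^*=c,\qquad (c^{(q)})^*=\Pi_c,\qquad\text{and so}\qquad\tau c=c^{(q)}.
\]
Put $c=L_0^*/pM$ and $x=L_1/pM$, so that $L_0/pM=\Pi_c$. The conditions on the flag become $c\subset\Pi_c$ and $x\subset\Pi_c$, which are the equations of $Q$. By \eqref{eq:Y} the loci $Y_0$ and $Y_1$ correspond to $D_0$ and $D_1$, and by \eqref{eq:phi} the map $\varphi$ has the stated form.

It remains to make this bijection algebraic. As $\tau M=M$, the lattice
\[
M\oplus\tV^{-1}M=M\oplus p^{-1}M^\vee
\]
is the Dieudonn\'e module of an abelian threefold $B$ isogenous to $A$, on which $p\lambda$ is $p$-principal. A member of $\cC$ factors multiplication by $p$ as $B\to A_1\to A_0\to A_{-1}\to B$. Let $P$ be the reduced $k$-scheme of flags
\[
H_1\subset H_0\subset H_{-1}\subset B[p]
\]
of $O_F$-stable finite flat subgroups of orders $p,p^3,p^5$, such that $H_i^\perp=H_{-i}$ and $A_i=B/H_i$ has signature $(1,2)$. It is closed in a product of Grassmannians, hence projective. We have $P(k)=\cC$, because an $O_F$-stable Dieudonn\'e submodule of colength one in $\cD(B)$ contains $\tV\cD(B)\supset M$.

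The images of $\rH_1^{\mathrm{dR}}(A_1)_0$ and $\rH_1^{\mathrm{dR}}(A_0)_0$ in $\rH_1^{\mathrm{dR}}(B)_0=M/pM$ have constant ranks $1$ and $2$ on $P$. They define a morphism from $P$ to the flag variety of $M/pM$. This morphism and the morphism $(c,x)\mapsto(x\subset\Pi_c)$ on $Q$ are injective on $k$-points and have the same image. So $P$ and $Q$ have the same perfection.

The natural morphism $P\to Y_2$ is also injective on $k$-points. Indeed, an isomorphism between the points defined by two members of $\cC$ preserves $M$, hence $\cD(B)$. It is thus an automorphism of $B$ with its polarization and level structure, and is trivial because $K^p$ is neat. The image of $P$ is a proper irreducible surface in the smooth surface $Y_2$, and it meets $Y$. So it equals $Y$. The assertions about $Y_i$ and $\varphi$ can be checked on $k$-points, which was done above.
\end{proof}

\begin{lemma}\label{lem:U2}
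Suppose that $\ell\nmid q-1$. Then the only eigenvalue of $\varphi$ on $\rH^3_c(U_2,\kappa)$ is $-pq$, and the only one on $\rH^1(U_2,\kappa)$ is $-p$.
\end{lemma}

\begin{proof}
The second assertion follows from the first by Poincar\'e duality. By Lemma \ref{lem:Y2} we may replace $U_2$ by $Q^\circ=Q\setminus(D_0\cup D_1)$. Consider the exact sequence
\[
\rH^2(Q,\kappa)\to\rH^2(D_0,\kappa)\oplus\rH^2(D_1,\kappa)\to\rH^3_c(Q^\circ,\kappa)\to\rH^3(Q,\kappa)=\rH^1(C,\kappa)(-1).
\]
A fiber of $Q\to C$ has degrees $(1,1)$ on $(D_0,D_1)$. The pullback of a line under $x\colon Q\to\dP^2$ has degrees $(q(p+1),\,p+1)$. Since
\[
\det\begin{pmatrix}1&1\\ q(p+1)&p+1\end{pmatrix}=(p+1)(1-q)
\]
is prime to $\ell$, the first arrow is surjective. So the last arrow is injective.

The curve $C$ has genus $g=p(p-1)/2$ and has $p^3+1=1+q+2gp$ points over $\dF_q$. It attains the Weil bound, so every Frobenius eigenvalue on its $\rH^1$ equals $-p$.
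\end{proof}

\section{Level lowering}\label{sec:proof}

From now on we keep the hypotheses of Theorem \ref{thm:main}. Note that \eqref{h:ell} implies $\ell\nmid q-1$.

\subsection{Automorphic and Galois representations}
In this subsection $\pi'$ is a cuspidal automorphic representation of $G(\dA)$ that is cohomological for the trivial coefficient system and stable, meaning that its base change to $\GL_3(\dA_F)$ is cuspidal. Let $\rho_{\pi',\ell}$ be the associated three-dimensional representation of $\Gal(F^\ac/F)$, normalized as it occurs in cohomology.

We call $\pi'$ \emph{congruent} to $\pi$ if its $\dT$-eigenvalues have the same reduction as those of $\pi$. By the theorems of Chebotarev and Brauer--Nesbitt, this implies $\ol\rho_{\pi',\ell}\cong\ol\rho_{\pi,\ell}$. The $\tilde\pi$ we construct is congruent to $\pi$, so the choice of normalization does not affect Theorem \ref{thm:main}.

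We need two standard results in characteristic zero.

\begin{theorem}[{\cite{Rog90}, \cite[\S1.9]{BR92}, \cite{Har87}}]\label{thm:dec}
Under hypothesis \eqref{h:irr} there is a Hecke and Galois equivariant decomposition
\[
\rH^2(X_{F^\ac},\cO)_\fm\otimes_\cO\dQ_\ell^\ac=\bigoplus_{\pi'^\infty}(\pi'^\infty)^{K^p\Iw_p}\otimes\rho_{\pi',\ell},
\]
where the sum is over the finite parts of all $\pi'$ as above that are congruent to $\pi$.
\end{theorem}

The references describe all of $\rH^2$. Its other constituents come from non-stable discrete representations, or from the boundary, whose cohomology is induced from Hecke characters of the diagonal torus. Their Hecke eigenvalues belong to reducible Galois representations, so by \eqref{h:irr} they vanish on localizing at $\fm$.

\begin{theorem}\label{thm:lgc}
If $\pi'_p$ has a nonzero $\Iw_p$-fixed vector, then one of the following holds, where $\zeta$ denotes a root of unity.
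\begin{enumerate}
\item[(a)] $\pi'_p$ has a nonzero $K_p$-fixed vector.
\item[(b)] $\pi'_p$ is an unramified twist of the Steinberg representation. In this case $\Frob$ has eigenvalues $\zeta,\zeta q,\zeta q^2$ on $\rho_{\pi',\ell}$, and $\rho_{\pi',\ell}^I$ is the line with eigenvalue $\zeta$.
\item[(c)] $\pi'_p$ is square-integrable and not a twist of the Steinberg representation. In this case $\Frob$ has eigenvalues $-\zeta p,\zeta q,-\zeta pq$ on $\rho_{\pi',\ell}$.
\end{enumerate}
\end{theorem}

This combines the list of constituents of the unramified principal series and their base changes (\cite[\S\S12.2, 13.2]{Rog90}, \cite[\S3.6]{BG06}) with local-global compatibility for $\GL_3$ (\cite{TY07} in case (b), \cite{Car12} in general). The factor $\zeta$ comes from the central character, which has finite order.

\subsection{Inertia invariants}
We use absolute purity \cite{Fuj02}: if $i$ is a closed immersion of codimension $c$ between regular schemes on which $\ell$ is invertible, then $Ri^!\Lambda=\Lambda(-c)[-2c]$ for $\Lambda=\cO/\varpi^n$.

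\begin{lemma}\label{lem:purity}
For $\Lambda=E/\cO$ or $E$ there are a $\dT[\varphi]$-equivariant exact sequence and surjection
\[
\rH^2(X_k,\Lambda)\to\rH^2(X_{F^\ur},\Lambda)\to\rH^1(U,\Lambda)(-1),\qquad
\rH^2(X_{F^\ur},\Lambda)\twoheadrightarrow\rH^2(X_{F^\ac},\Lambda)^I .
\]
\end{lemma}

\begin{proof}
It suffices to treat $\Lambda=\cO/\varpi^n$, for which all the groups are finite, and pass to the limit. The surjection comes from the Hochschild--Serre spectral sequence, since $I$ has $\ell$-cohomological dimension one.

Let $X'\subset X_R$ be the complement of $X_k\setminus U$. The latter has codimension two, so purity and \eqref{eq:bc} give $\rH^2(X',\Lambda)=\rH^2(X_R,\Lambda)=\rH^2(X_k,\Lambda)$. The exact sequence is now the Gysin sequence of the regular divisor $U\subset X'$.
\end{proof}

The next lemma shows that passing from $\Frob$ to $\varphi$ removes the factor $\zeta$ in case (b).

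\begin{lemma}\label{lem:St}
Let $\pi'$ contribute to Theorem \ref{thm:dec} and be of type \textup{(b)}. Then $\varphi$ has eigenvalues $1,q,q^2$ on the corresponding summand, and acts trivially on its $I$-invariants.
\end{lemma}

\begin{proof}
The operator $z$ acts on the summand by a root of unity. So $\varphi$ acts on the $I$-invariants by a root of unity $\xi$, and we must show that $\xi=1$.

The group $\rH^j$ of a smooth variety has weights at least $j$ \cite[\S3.3]{Del80}, so $\xi$ is not an eigenvalue on it when $j>0$. By Lemma \ref{lem:purity}, $\xi$ therefore occurs in $\rH^2(X_k,E)$. By Mayer--Vietoris it occurs in one of the groups $\rH^2(Y_i,E)$, $\rH^1(Y_i\cap Y_j,E)$ or $\rH^0(Y_0\cap Y_1\cap Y_2,E)$, and for the same reason it must be the last. There $\varphi$ acts trivially by Lemma \ref{lem:Y2}.
\end{proof}

Let $\fn=(\fm,\varphi-q)$, a maximal ideal of the polynomial ring $\dT[\varphi]$. For modules that are finitely or cofinitely generated over $\cO$, the localization at $\fn$ is a direct summand.

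\begin{proposition}\label{prop:div}
The $\cO$-module $\bigl(\rH^2(X_{F^\ac},E/\cO)^I\bigr)_\fn$ is divisible.
\end{proposition}

\begin{proof}
We claim that
\begin{equation}\label{eq:claim}
\rH^3(X_k,\kappa)_\fn=0\qquad\text{and}\qquad\bigl(\rH^1(U,\kappa)(-1)\bigr)_\fn=0 .
\end{equation}
Grant this. The first equality and the sequence $0\to\kappa\to E/\cO\xrightarrow{\varpi}E/\cO\to0$ show that $\rH^2(X_k,E/\cO)_\fn$ is divisible. The second equality persists with coefficients $E/\cO$, by d\'evissage. By Lemma \ref{lem:purity}, the module in question is then a quotient of $\rH^2(X_k,E/\cO)_\fn$, and is divisible.

We now prove \eqref{eq:claim}, omitting the coefficients $\kappa$. By \eqref{eq:bc} and hypothesis \eqref{h:van}, we have $\rH^1(S_k)_\fm=\rH^3(S_k)_\fm=0$.

Since $Y_{01}$ is a curve, $\rH^3(Y_0\cup Y_1)$ is a quotient of the relative cohomology group
\[
\rH^3(Y_0\cup Y_1,Y_{01})=\rH^3(S_k,\Sigma)^{\oplus2}=\rH^3(S_k)^{\oplus2}.
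\]
Here we used Lemma \ref{lem:Y01}, the properness of $f$ and the finiteness of $\Sigma$. So $\rH^3(Y_0\cup Y_1)_\fm=0$. As $Y_2$ is proper, there is an exact sequence
\[
\rH^3_c(U_2)\to\rH^3(X_k)\to\rH^3(Y_0\cup Y_1).
\]
By Lemma \ref{lem:U2}, the only possible eigenvalue of $\varphi$ on $\rH^3(X_k)_\fm$ is $-pq$. It differs from $q$ in $\kappa$ because $\ell\nmid p+1$. This proves the first equality.

On $\rH^1(U_2)(-1)$ the only eigenvalue is again $-pq$. For $i=0,1$ put $Y_i'=Y_i\setminus Y_{01}$. Then $U_i$ is the complement of the smooth curve $Y_i'\cap Y_2$ in $Y_i'$, and we have the Gysin sequence
\[
\rH^1(Y_i')(-1)\to\rH^1(U_i)(-1)\to\rH^0(Y_i'\cap Y_2)(-2).
\]
By Lemma \ref{lem:Y01}, $\rH^1(Y_i')=\rH^1(S_k\setminus\Sigma)=\rH^1(S_k)$, which vanishes at $\fm$. By Lemma \ref{lem:Y2}, $\varphi$ acts on the last term by $q^2$, which differs from $q$ in $\kappa$. This proves the second equality.
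\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $V=\rH^2(X_{F^\ac},E)$, and let $H\subset V$ be the image of $\rH^2(X_{F^\ac},\cO)$. Then $V/H$ is a submodule of finite index in $\rH^2(X_{F^\ac},E/\cO)$. Let $\Delta$ be the divisible module of Proposition \ref{prop:div}.

We first show that $\Delta\ne0$. By hypotheses \eqref{h:level} and \eqref{h:st}, $\pi$ contributes to Theorem \ref{thm:dec}. Choose a copy $V_\pi\subset V$ of $\rho_{\pi,\ell}$ in its summand. The $\varpi$-torsion of $V_\pi/(V_\pi\cap H)\subset V/H$ is the reduction of a stable lattice in $\rho_{\pi,\ell}$, so by \eqref{h:irr} it is isomorphic to $\ol\rho_{\pi,\ell}$. It is killed by $\fm$, it is fixed by $I$ by \eqref{h:unr}, and $\varphi$ has the eigenvalue $q$ on it by Lemma \ref{lem:St}. Hence $\Delta\ne0$.

Since $\Delta$ is nonzero and divisible, its Tate module
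\[
\Hom_\cO(E/\cO,\Delta)=(H^I)_\fn
\]
is a nonzero free $\cO$-module. By Theorem \ref{thm:dec} there is thus a stable cuspidal $\tilde\pi$, congruent to $\pi$ and with $(\tilde\pi^\infty)^{K^p\Iw_p}\ne0$, such that $\varphi$ has an eigenvalue congruent to $q$ on the $I$-invariants of its summand. As $q\not\equiv1\pmod\ell$, Lemma \ref{lem:St} shows that $\tilde\pi$ is not of type (b).

Suppose that $\tilde\pi$ is of type (c), and put $a=-p\in\dF_\ell$. Comparing the Frobenius eigenvalues of $\ol\rho_{\tilde\pi,\ell}\cong\ol\rho_{\pi,\ell}$ gives an equality of multisets
\[
\{ba^{-1},\,b,\,ba\}=\{a^{-2},\,1,\,a^2\}
\]
for some $b\in\dF_\ell^\ac$. Taking products gives $b^3=1$. Since $1$ occurs on the left, either $b=a^{\pm1}$, or $b=1$ and $a=a^{\pm2}$. In every case $a^3=1$. Thus $\ell\mid p^3+1$, contrary to \eqref{h:ell}.

So $\tilde\pi$ is of type (a), that is, $(\tilde\pi^\infty)^{K^pK_p}\ne0$.
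\end{proof}

\begin{remark}\label{rem:neat}
The proof also applies when $K^p$ is not neat. Choose a large prime $r$ congruent to $-p$ modulo $\ell$ and modulo the discriminant of $F$. Then $r$ splits in $F$, and
\[
|G(\dF_r)|=r^3(r-1)^2(r^2-1)(r^3-1)
\]
is prime to $\ell$ by \eqref{h:ell}. The kernel $K_1^p$ of $K^p\to G(\dF_r)$ is neat. Apply Sections \ref{sec:models} and \ref{sec:geometry} at level $K_1^p$. Each cohomology group at level $K^p$ is the group of $G(\dF_r)$-invariants of the corresponding group at level $K_1^p$. Taking these invariants is exact, so Section \ref{sec:proof} goes through unchanged.
\end{remark}

\end{document}
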